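# One-dimensional Ising spin-glass with Gaussian or Lévy power-law couplings: exact shift exponent and a bound on the stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising spin-glass chain whose couplings decay as $r^{-\sigma}$ and follow a symmetric stable law of index $1<\mu\le2$, in the region $1/\mu<\sigma<2/\mu$. Real-space decimation predicts that one droplet exponent, $\theta=2/\mu-\sigma$, governs both the stiffness and the correction to extensivity of the ground state energy. We prove that the second prediction fails for every $\mu$, and the first for every $\mu<2$. The correction to extensivity has the exact exponent $\mu\theta=2-\mu\sigma$, for the open chain and for the Dyson hierarchical model. For the Gaussian chain we also express its amplitude in terms of a bulk susceptibility. The domain-wall energy is at most of order $L^{\mu\theta/2}$. The main tool is a zero-temperature renormalization inequality for the true ground state.

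## I. Introduction

In the droplet theory of spin-glasses, the energy associated with a length $L$ scales as $L^\theta$. For the long-ranged Gaussian chain of Kotliar, Anderson and Stein [1], the predicted value is $\theta=1-\sigma$ [2,3]. Simulations find smaller values near $\sigma=1/2$ [4], and the range of validity of the formula is debated [5].

Monthus [6] studied zero-temperature decimation rules for couplings with a stable law of index $\mu$, and obtained
$$\theta=\frac2\mu-\sigma ,\qquad \mathbb E\,E_L\simeq Le_0+L^{\theta}e_1 .\tag{1}$$
Here $E_L$ is the ground state energy of the open chain of $L$ spins, and $\mathbb E$ is the disorder average. The second formula identifies the shift exponent with the droplet exponent, as proposed for short-ranged models in [7].

Several rigorous results are now available. For Gaussian couplings, interpolation bounds the finite-size corrections of the hierarchical model at positive temperature [8], with constants that diverge as $T\to0$. Franz [9] proved spin-glass order for $1/2<\sigma<1$, and Franz, Parisi and Ricci-Tersenghi [10] proved replica symmetry breaking in the same range. The rigorous work on Lévy couplings that we know of concerns the mean-field geometry [11]. To our knowledge, Eq. (1) has been neither proved nor disproved in the region $\theta>0$.

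We assume throughout that
$$1<\mu\le2,\qquad \frac1\mu<\sigma<\frac2\mu,\qquad \kappa\equiv\mu\theta=2-\mu\sigma\in(0,1).\tag{2}$$

**Theorem 1.** The limit $e_0=\lim \mathbb E E_L/L$ exists, and there are positive constants $c,C,b$ such that for all $L\ge2$
$$cL^{\kappa}\le \mathbb E E_L-Le_0\le CL^{\kappa}(\ln L)^b .\tag{3}$$
The same holds for the Dyson hierarchical model.

**Theorem 2.** Let $\mu=2$. Let $e_0(\lambda)$ be the limiting ground state energy per spin when an independent centered Gaussian coupling of variance $\lambda/N$ is added to every pair of the $N$ spins. Then $\chi=-4e_0'(0^+)$ is finite and positive, and
$$\mathbb E E_L=Le_0+\frac{\chi}{(2\sigma-1)(2-2\sigma)}\,L^{2-2\sigma}+o(L^{2-2\sigma}).\tag{4}$$

**Theorem 3.** On a ring of $L$ spins, the periodic and antiperiodic ground state energies satisfy
$$\mathbb E\,(E_L^{AP}-E_L^{P})^2\le CL^{\kappa}.\tag{5}$$

The shift exponent is therefore $\mu\theta>\theta$. The stiffness exponent is at most $\mu\theta/2$, which is smaller than $\theta$ when $\mu<2$. Theorems 1 and 3 use only textbook results. Theorem 2 also uses three results from [9], stated in section VI.

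Section II fixes the notations, and section III treats the domain wall. Section IV derives the renormalization inequality, which gives the shift exponent in section V. The Gaussian amplitude is computed in section VI, and the Dyson model is treated in section VII. Section VIII contains our conclusions.

## II. Model and notations

### A. Distribution of the couplings

The energy of the spins $S_i=\pm1$ is
$$H(S)=-\sum_{i<j}J_{ij}S_iS_j,\qquad J_{ij}=\Delta_{ij}\epsilon_{ij},\qquad \mathbb E\,e^{ik\epsilon_{ij}}=e^{-|k|^\mu},\tag{6}$$
with independent $\epsilon_{ij}$. The open chain has $\Delta_{ij}=|i-j|^{-\sigma}$. We write $S_e=S_iS_j$ for a bond $e=ij$, $S^*$ for a ground state, and $M=-H(S^*)$. The positive constants $c,C$ depend on $\mu,\sigma$ and may change from line to line.

For $\mu=2$, a coupling of scale $\Delta$ is Gaussian with variance $2\Delta^2$. For $\mu<2$, the density $p$ of $\epsilon$ satisfies [12]
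$$p(x)\asymp(1+|x|)^{-1-\mu},\qquad |p'(x)|\le Cp(x).\tag{7}$$
In both cases,
$$\mathbb E\min(|J|,J^2)\le C\Delta^\mu,\qquad \mathbb E\min(|J|,x)^2\le C\Delta^\mu x^{2-\mu}.\tag{8}$$

### B. Extensivity

If the sums $\sum_j\Delta_{ij}^\mu$ are bounded, a system of $N$ spins satisfies
$$\mathbb E M\le CN.\tag{9}$$
Indeed, the bonds with $|J_e|>1$ contribute at most $CN$ by (8). Given the moduli, the other bonds contribute at most the maximum of $2^N$ sums with random signs. Its average is at most $(2N\ln2\sum_e\mathbb E[J_e^2\mathbf 1_{|J_e|\le1}])^{1/2}\le CN$.

### C. Exact renormalized coupling between two spins

Maximizing $-H$ at fixed $S_e$ gives $M_0+(J_e+h_e)S_e$, where $M_0$ and $h_e$ do not depend on $J_e$. Hence
$$M=M_0+K_e,\qquad K_e\equiv|J_e+h_e|,\qquad S_e^*={\rm sgn}(J_e+h_e).\tag{10}$$
Thus $K_{ij}$ is the modulus of the coupling between $i$ and $j$ after the exact elimination of all other spins. The cheapest excitation that reverses $S_iS_j$ costs $2K_{ij}$. We set $K_{ii}=\infty$.

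An excitation that reverses $S_iS_j$ also reverses $S_iS_k$ or $S_kS_j$. One such excitation is the flip of $S_i$ alone. Therefore
$$K_{ij}\ge\min(K_{ik},K_{kj}),\tag{11}$$
$$K_{ij}\le\phi_i\equiv\sum_kJ_{ik}S_i^*S_k^*,\qquad \sum_i\phi_i=2M,\qquad |h_{ij}|\le\phi_i+|J_{ij}|.\tag{12}$$

## III. Domain-wall energy

On the ring we take $\Delta_{ij}=d_{ij}^{-\sigma}$, where $d$ is the arc or the chord distance. The antiperiodic system is obtained by reversing the set $\mathcal C$ of bonds whose shorter arc passes over a marked link. At most $r$ bonds of $\mathcal C$ have arc length $r$, so $\sum_{e\in\mathcal C}\Delta_e^\mu\le CL^\kappa$.

*Proof of Theorem 3.* Condition on all the moduli $|J_e|$ and on the signs outside $\mathcal C$. Then $E^P$ and $E^{AP}$ have the same law, so their mean square difference is at most four times the conditional variance of $E^P$.

By (10), reversing $J_e$ changes the ground state energy by $2\min(|J_e|,|h_e|)$ in modulus. The Efron–Stein inequality [13] for the signs in $\mathcal C$ gives
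$$\mathbb E(E^{AP}-E^P)^2\le4\sum_{e\in\mathcal C}\mathbb E\min(|J_e|,|h_e|)^2\le C\sum_{e\in\mathcal C}\Delta_e^\mu\,(\mathbb E|h_e|)^{2-\mu}.\tag{13}$$
The last step uses the independence of $J_e$ and $h_e$, Eq. (8), and Jensen's inequality with $0\le2-\mu<1$.

By rotation invariance and (9), $\mathbb E\phi_i=2\,\mathbb EM/L\le C$. Then (12) gives $\mathbb E|h_e|\le C$, and (5) follows. ∎

For $\mu=2$ this is the usual variance bound [14]. For $\mu<2$, the scale $L^\theta$ of Eq. (1) is that of the largest bond of length of order $L$. Such a bond is frozen, as in the mean-field picture of [15]. If its sign is reversed, it can be satisfied again by flipping one of its ends, at a cost of order one.

## IV. Renormalization inequality at zero temperature

By (12), the exact coupling $K_{ij}$ does not grow with the distance. We now show that it is rarely small. Throughout this section, $\sup_u^*$ means $\sup_{u>0}$ when $\mu<2$, and $\limsup_{u\to0^+}$ when $\mu=2$.

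**Proposition.** Consider a finite system of the form (6). Suppose that $\Delta_{kl}\ge c_0|k-l|^{-\sigma}$ for all $i\le k<l\le j$, the other scales being arbitrary. Then
$${\sup_u}^*\ u^{-\mu/2}\,\mathbb P(K_{ij}\le u)\le C\Lambda(j-i),\qquad \Lambda(r)\equiv\ln^b(2+r),\tag{14}$$
where $C$ and $b$ depend only on $\mu,\sigma,c_0$.

The proof considers ties between three configurations, produced by tuning two couplings. Such ties, together with an integration by parts, are used in [10] for Gaussian couplings to prove replica symmetry breaking. Here we derive from them a closed recursion between length scales, which needs neither Gaussian couplings nor translation invariance.

### A. Two bonds and their triple points

Let $e\ne f$ be two bonds. Maximizing $-H$ at fixed $(S_e,S_f)=(s,t)$ gives
$$V(s,t)=M_0+Xs+Zt+Gst,$$
where $M_0$, $X-J_e$, $Z-J_f$ and $G$ do not depend on $J_e,J_f$. For $G\ge0$, almost everywhere,
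$$S_e^*S_f^*=1-2\,\mathbf 1_{X>G,\,Z<-G}-2\,\mathbf 1_{X<-G,\,Z>G}.$$
The case $G<0$ follows by reversing $t$, $Z$ and $G$. In both cases
$$\partial_X\partial_Z(S_e^*S_f^*)=2\delta_{(|G|,-G)}+2\delta_{(-|G|,G)}.\tag{15}$$
At these two *triple points*, three of the four values of $V$ tie for the maximum.

Let $\rho$ be the distance, in the maximum norm, from $(X,Z)$ to the nearest triple point. Let $\Gamma$ be the gap between the largest and the third largest value of $V$. Then
$$\rho\le\Gamma\le4\rho.\tag{16}$$

The upper bound holds because moving to the triple point changes each value of $V$ by at most $2\rho$. For the lower bound we may take $G\ge0$, and by symmetry there are two cases.

- If $V(-,+)$ is the smallest value, comparing the other three gives $|X-G|\le\Gamma/2$ and $|Z+G|\le\Gamma/2$.
- If $V(-,-)$ is the smallest value, we get $|X+G|\le\Gamma/2$ and $|Z+G|\le\Gamma/2$. Moreover $4G=V(+,+)-V(+,-)+V(-,-)-V(-,+)\le\Gamma$, so $|X-G|\le\Gamma$.

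Define $P_u(e,f)=\mathbb P(\Gamma\le u)$. This is the probability that some three configurations, all within energy $u$ of the ground state, give three different values to $(S_e,S_f)$. Accordingly, $P_u(e,f)=0$ if $e=f$ or if one of the bonds is a loop $ii$.

### B. Integration by parts

Let $p_e$ be the density of $J_e$. For $u>0$ define
$$k(x)=\Big(1-\frac{|x|}u\Big)_+,\qquad \psi_e(x)=\mathbb E\,k(J_e-x),\qquad Y_e=-\frac{\psi_e'(J_e)}{p_e(J_e)}\,S_e^*,$$
with $Y_e=0$ for loops. We claim that
$$\mathbb EY_e\ge\mathbb P(K_e\le u/2),\tag{17}$$
$$\tfrac12P_{u/2}(e,f)\le\mathbb E\,Y_eY_f\le4P_{4u}(e,f)\qquad(e\ne f),\tag{18}$$
$$\mathbb EY_e^2\le C(u/\Delta_e)^\mu .\tag{19}$$
When $\mu=2$, Eq. (19) is claimed only for $u\le\Delta_e$.

Integrating over $J_e$ and using (10) gives $\mathbb EY_e=2\,\mathbb E\psi_e(-h_e)=2\,\mathbb Ek(K_e)$. This proves (17).

Let $(x_\pm,y_\pm)$ be the values of $(J_e,J_f)$ at the triple points. They depend only on the other couplings. By (15),
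$$\mathbb E\,Y_eY_f=2\sum_\pm\mathbb E\,\psi_e(x_\pm)\psi_f(y_\pm)=2\sum_\pm\mathbb E\,k(J_e-x_\pm)k(J_f-y_\pm).$$
This lies between $\frac12\mathbb P(\rho\le u/2)$ and $4\,\mathbb P(\rho\le u)$. Eq. (16) then gives (18).

Finally $\mathbb EY_e^2=\int\psi_e'^2/p_e$, and by scaling we may take $\Delta_e=1$.

- For $u\le1$, we have $|\psi'(x)|\le u\max_{|y|\le1}|p'(x+y)|$. The integral is then at most $Cu^2\le Cu^\mu$, for both the Gaussian and the Lévy density.
- For $u>1$ and $\mu<2$, we use $|\psi'(x)|\le u^{-1}\mathbb P(|J-x|\le u)$ and (7). On $|x|\le2u$ we have $|\psi'|\le1/u$ and $1/p\le Cu^{1+\mu}$, which contributes $Cu^\mu$. On $|x|>2u$ we have $|\psi'|\le Cp$, which contributes at most $C$.

This proves (19).

### C. Inequality for two blocks

For sets of sites $A,B$ inside $[i,j]$, define
$$Y_{AB}=\frac1{|A||B|}\sum_{k\in A,\,l\in B}Y_{kl},\qquad y_{AB}={\sup_u}^*\,u^{-\mu/2}\big(\mathbb EY_{AB}^2\big)^{1/2}.$$
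By (19), $y_{AB}$ is finite. Let $\pi(AB,A'B')$ be the $\sup_u^*$ of $u^{-\mu}$ times the average of $P_u(e,f)$ over $e\in A\times B$ and $f\in A'\times B'$.

The lower bound in (18) and the Cauchy–Schwarz inequality give
$$\pi(AB,A'B')\le C\,y_{AB}\,y_{A'B'}.\tag{20}$$
For disjoint $A$ and $B$, let $\Delta_{AB}$ be the smallest scale of a bond joining them. The upper bound in (18), together with (19), gives
$$y_{AB}^2\le C\,\pi(AB,AB)+\frac C{|A||B|\Delta_{AB}^\mu}.\tag{21}$$

The recursion is closed by the combinatorial inequality
$$\pi(AB,AB)\le\pi(AA,BB)+5\,\pi(AA,AB)+5\,\pi(BB,AB).\tag{22}$$
It expresses that a triple tie between the blocks requires an excitation inside one of them.

*Proof of (22).* Given three configurations, assign to each site $k$ one of four colors, namely $(S_k^1S_k^2,S_k^1S_k^3)$. If the two ends of $e$ have the same color, the three configurations agree on $S_e$. Otherwise, the product of the two colors tells which configuration differs from the other two.

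It follows that $(S_e,S_f)$ takes three different values exactly when each bond has two different colors and the two bonds have exactly one color in common. We call such a pair of bonds *split*.

Draw $i_1,\dots,i_4\in A$ and $j_1,\dots,j_4\in B$ uniformly and independently. Suppose that three configurations within energy $u$ of the ground state split $(i_1j_1,i_2j_2)$. Call the common color 1.

If color 1 occurs once in $A$ and once in $B$, then $(i_1i_2,j_1j_2)$ is split. Otherwise, up to exchanging $A$ and $B$, the sites $i_1,i_2,j_1,j_2$ have colors $1,1,2,3$. There are then three possibilities.

- Some $j_n$ with $n\in\{3,4\}$ has color 2 or 3. Then $(j_1j_2,i_1j_n)$ is split.
- Some $j_n$ with $n\in\{3,4\}$ has color 1. Then $(j_1j_n,i_1j_2)$ is split.
- Both $j_3$ and $j_4$ have color 4. Then $(j_1j_3,i_1j_4)$ is split.

Each of these five pairs of bonds involves four independent draws. A union bound gives (22). ∎

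Combining (20)–(22), we obtain
$$y_{AB}^2\le C\Big[y_{AA}y_{BB}+y_{AB}(y_{AA}+y_{BB})+\frac1{|A||B|\Delta_{AB}^\mu}\Big].$$
Solving for $y_{AB}$ yields the renormalization inequality
$$y_{AB}\le C\Big[y_{AA}+y_{BB}+\big(|A||B|\Delta_{AB}^\mu\big)^{-1/2}\Big].\tag{23}$$
The distance between the blocks enters only through the last term.

### D. Iteration

Let $y(n)$ be the maximum of $y_{II}$ over intervals $I\subset[i,j]$ of at most $n$ sites, so that $y(1)=0$. Put $\alpha=\mu\sigma/2$. The condition $\theta>0$ means precisely that $\alpha<1$.

Cut an interval $I$ of $n\ge2$ sites into nearly equal pieces, with lengths between $\lfloor n^\alpha\rfloor/3$ and $\lfloor n^\alpha\rfloor$. Any two distinct pieces satisfy $|A||B|\Delta_{AB}^\mu\ge cn^{2\alpha-\mu\sigma}=c$. Since $Y_{II}$ is a convex combination of the $Y_{AB}$, Eq. (23) gives
$$y(n)\le C\,[1+y(\lfloor n^\alpha\rfloor)].$$
The length reaches 1 after $O(\ln\ln(n+2))$ steps. Hence $y(n)\le C\ln^{b'}(2+n)$ for some $b'$. By (17), the bound (14) therefore holds on average over the pairs of any subinterval.

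To pass to the given pair $i,j$, note that $\mathbb P(K_{kl}\le u)$ satisfies the triangle inequality, by (11). Join $\{i\}$ to $[i,j]$ by nested intervals whose lengths at most double at each step, and do the same for $\{j\}$. Choose an independent uniform site in each interval. This gives a path from $i$ to $j$ with $O(\ln(2+j-i))$ steps. Each step costs at most twice the average over the pairs of the larger interval. This proves the Proposition, with $b=b'+1$. ∎

## V. Correction to extensivity of the ground state energy

### A. Reduction to the energy gained by joining two halves

Write $\mathcal M_L=-\mathbb EE_L$. The ground states of two separate pieces form a trial state for their union, so $\mathcal M_L$ is superadditive. Together with (9), this shows that $e_0$ exists and that $\mathcal M_L\ge cL$ for $L\ge2$.

Let $W_L=\mathcal M_{2L}-2\mathcal M_L\ge0$ be the mean gain on joining two halves. Telescoping gives
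$$\mathbb EE_L-Le_0=\sum_{k\ge0}2^{-k-1}W_{2^kL}.\tag{24}$$
Since $\kappa<1$, Theorem 1 for the chain follows from
$$cL^\kappa\le W_L\le CL^\kappa\Lambda(2L).\tag{25}$$
The decimation of [6] optimizes only the relative orientation of two rigid halves, and gains $L^\theta$. The larger gain (25) comes from rearrangements inside the halves.

### B. Lower bound in the Lévy case

Keep each bond between the halves independently with probability $s$. By (10) and the symmetry of $J_e$,
$$\frac{d}{ds}\mathbb EM=\sum_e\mathbb E\big(|J_e+h_e|-|h_e|\big)=\sum_e\mathbb E\big(|J_e|-|h_e|\big)_+,$$
where the sum runs over the $L^2$ bonds between the halves.

By (9) and (12), for every $s$ at least half of the sites $i$ of the left half satisfy $\mathbb E\phi_i\le C$. The bonds attached to these sites have $\mathbb E|h_e|\le C$. By Jensen's inequality and (7), each of them contributes at least
$$\mathbb E(|J_e|-C)_+\ge c\Delta_e^\mu\ge cL^{-\mu\sigma}.$$
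Integration over $s\in[0,1]$ gives $W_L\ge cL^\kappa$.

### C. Lower bound in the Gaussian case

Let $\mathcal M(v)$ be the value of $\mathbb EM$ for Gaussian couplings of variances $v_{ij}$. With $z_i=S_iS_i'$, we have
$$\mathbb E\,(H(S)-H(S'))^2=Q_v(z)\equiv\sum_{i<j}v_{ij}(z_i-z_j)^2.$$
The Sudakov–Fernique inequality [16] therefore reads
$$Q_v\ge Q_{v'}\ \Longrightarrow\ \mathcal M(v)\ge\mathcal M(v').\tag{26}$$

For a set $A$, let $D_A=\sum_{i\in A}(z_i-\bar z_A)^2$, where $\bar z_A$ is the mean of $z$ on $A$. For disjoint $A$ and $B$,
$$\sum_{i\in A,\,j\in B}(z_i-z_j)^2\ge|B|D_A+|A|D_B.\tag{27}$$

The bonds between the halves thus contribute at least $cL^{1-2\sigma}(D_A+D_B)$ to $Q$. The bonds inside the halves contribute at most $C(D_A+D_B)$, because the sums $\sum_jv_{ij}$ are bounded. By (26),
$$\mathcal M_{2L}\ge2\mathcal M_L(1+cL^{1-2\sigma})^{1/2},$$
which gives $W_L\ge cL^{2-2\sigma}$.

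### D. Upper bound

The restrictions of the ground state of the whole chain are trial states for the halves. Hence
$$W_L\le\sum_e\mathbb E[J_eS_e^*],\tag{28}$$
where the sum again runs over the bonds between the halves.

For $\mu=2$, Gaussian integration by parts in (10) gives
$$\mathbb E[J_eS_e^*]=2\Delta_e^2\chi_e,\qquad \chi_e\equiv2\,\mathbb Ep_e(h_e)=\lim_{u\to0^+}\frac{\mathbb P(K_e\le u)}u,\tag{29}$$
and $\chi_e\le C\Lambda(2L)$ by the Proposition.

For $\mu<2$, symmetry gives $\mathbb E[J_eS_e^*]=\mathbb E[|J_e|\mathbf 1_{|h_e|<|J_e|}]$. By independence,
$$\mathbb P(|h_e|\le x)\,\mathbb P(|J_e|\le\Delta_e)\le\mathbb P(K_e\le x+\Delta_e).$$
The Proposition then yields
$$\mathbb E[J_eS_e^*]\le C\Lambda(2L)\Big(\mathbb E\min(|J_e|,|J_e|^{1+\mu/2})+\Delta_e^{1+\mu/2}\Big).$$
The bracket is at most $C\Delta_e^\mu$, because $1<\mu<1+\mu/2$ and $\Delta_e\le1$.

In both cases, (28) gives
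$$W_L\le C\Lambda(2L)\sum_{r<2L}r^{1-\mu\sigma}\le CL^\kappa\Lambda(2L).$$
This proves (25), and hence Theorem 1 for the chain. ∎

## VI. Amplitude in the Gaussian case

In this section $v_r=2r^{-2\sigma}$ and $\kappa=2-2\sigma$. Let $t_i=\sum_{j\notin[1,L]}v_{|i-j|}$ be the variance that site $i$ lacks compared with the infinite chain. Then
$$L\tau\equiv\sum_{i=1}^Lt_i=2\sum_{r\ge1}v_r\min(r,L)\sim\frac{4L^\kappa}{(2\sigma-1)(2-2\sigma)}.\tag{30}$$
Theorem 2 is thus the statement that $\mathbb EE_L-Le_0\sim\chi L\tau/4$.

### A. Results used from the literature

Consider a ring of $N$ spins, with $N$ a power of two. Let $x^j$ be the variance profile in which every arc of $j$ sites gives variance $j^{-2}$ to each of its pairs. Thus $x^j_r=(j-r)_+/j^2$ for $j\le N/2$, and $x^N\equiv1/N$. We use three results from [9].

**(a)** The average $\mathbb E\ln Z$ of the log partition function is jointly concave in the variances of the bonds. Hence so is $\mathcal M$. This is Lemma 6 of [9], where it is credited to Pei; see also [17].

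**(b)** For a rotation-invariant profile $v'$, a power of two $\ell\le N$, and $\lambda>0$,
$$0\le\mathcal M(v'+\lambda x^N)-\mathcal M(v'+\lambda x^\ell)\le4096\,N\sqrt{\lambda/\ell}.$$
This is Lemma 4 of [9], after multiplying the variances by $\beta^2$, dividing by $\beta$, and letting $\beta\to\infty$.

**(c)** On the ring with profile $v$, the overlap $q$ of two replicas satisfies $1-\mathbb E\langle q^2\rangle\le C/\beta$, uniformly in $N$. This is Theorem 1 of [9].

### B. The susceptibility

For a summable profile $v'$, define
$$f(v',\lambda)=\lim_{N\to\infty}N^{-1}\mathcal M(v'+\lambda x^N),\qquad F(\lambda)=f(v,\lambda)=-e_0(\lambda).$$
By the maximal inequality used in section II B, changing the variances by a total amount $o(N)$ changes $\mathcal M$ by $o(N)$. We may therefore open the ring, and ignore bonds and arcs whose length is comparable to $N$. The limit exists by superadditivity when $\lambda=0$, and then by (b) when $\lambda>0$.

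The derivative of $(\beta N)^{-1}\mathbb E\ln Z$ at $\lambda=0$ is $\beta(1-\mathbb E\langle q^2\rangle)/4$. By (a) and (c), $F$ is concave and $\chi=4F'(0^+)$ is finite. In particular,
$$F(\lambda)\le F(0)+\chi\lambda/4.\tag{31}$$

As in [9], we decompose
$$v=\sum_{j\ge2}w_jx^j,\qquad w_j=j^2(v_{j-1}-2v_j+v_{j+1})\asymp j^{-2\sigma}.$$
The form associated with $x^j$ is $Q_{x^j}=j^{-1}\sum_{|I|=j}D_I$, where $I$ runs over arcs.

The quantity $D_I$ is at least the sum of the $D_U$ over any family of disjoint subsets $U\subset I$. Averaging over the $\ell$ positions of a grid of mesh $\ell$ gives
$$D_I\ge\frac1\ell\sum_{U\subset I,\ |U|=\ell}D_U,\tag{32}$$
where $U$ runs over intervals. Also $D_I\le\sum_{i\in I}(z_i-\bar z)^2$, where $\bar z$ is the mean over the ring. These two facts give, for $j\ge\ell$,
$$(1-\ell/j)\,Q_{x^\ell}\le Q_{x^j}\le Q_{x^N}.\tag{33}$$
By (26) and the second inequality, $F(\lambda)\ge F(0)(1+\lambda/\sum_jw_j)^{1/2}$. Hence $\chi>0$.

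We now fix three integer scales $\ell\ll R\ll m\ll L$, with $\ell$ a power of two:
$$\ell\asymp L^{1-\kappa/2},\qquad R\asymp L^{1-\kappa/4},\qquad m\asymp L^{1-\kappa^2/8}.\tag{34}$$

### C. Lower bound on the correction

Tile the ring with independent open chains of length $L$, and average this profile over rotations. As $N\to\infty$ the result is $v-\delta$, where $\delta_r=v_r\min(r/L,1)$. Applying (a) twice gives
$$\mathcal M_L/L\le f(v-\delta,0)\le2F(0)-f(v+\delta,0).$$

The sequence $\delta_r$ is decreasing, and $2\sum_r\delta_r=\tau$. Cut the ring into cells of $\ell$ sites, apply (27) to every pair of cells, and average over the position of the grid. This gives $Q_\delta\ge\tau'Q_{x^\ell}$, where in the limit $N\to\infty$
$$\tau'=2\ell\sum_{k\ge1}\delta_{(k+1)\ell}=\tau-O(\ell^\kappa/L)=(1-o(1))\,\tau.$$
By (26) and (b),
$$f(v+\delta,0)\ge F(\tau')-C\sqrt{\tau/\ell}=F(0)+(1-o(1))\,\chi\tau/4,$$
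since $\tau\to0$ and $\tau\ell\to\infty$. Therefore $\mathbb EE_L-Le_0\ge(1-o(1))\,\chi L\tau/4$.

### D. Upper bound on the correction

*Step 1: a homogeneous chain with missing variance.* Put
$$v^<=\sum_{j\le R}w_jx^j,\qquad T=\sum_{j>R}w_j\asymp R^{\kappa-1},\qquad T'=(1-\ell/R)\,T,\qquad g(\lambda)=f(v^<,\lambda).$$
By (34), the quantity $\varepsilon\equiv T\ell/R+\sqrt{T/\ell}$ is $o(L^{\kappa-1})$. Eqs. (26), (33) and (b) give
$$F(0)\le g(T),\qquad g(T'+\lambda)\le F(\lambda)+C\varepsilon\quad(\lambda\ge0).$$
Together with (31), these imply $g(T+t)-g(T)\le\chi t/4+C\varepsilon$ for $t\ge0$.

The function $g$ is convex in $\sqrt\lambda$, because $M$ is a maximum of affine functions of $\sqrt\lambda$. For $0<t\le T/2$ it follows that
$$g(T)-g(T-t)\le(1+Ct/T)\,[g(T+t)-g(T)].$$
One more use of (b) gives
$$f\big(v^<+(T-t)x^\ell,0\big)\ge F(0)-(1+Ct/T)\,\chi t/4-C\varepsilon.\tag{35}$$

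*Step 2: comparison with independent blocks.* With $\Omega=[1,L]$, the form of the open chain is
$$Q=\sum_{I}\frac{w_{|I|}}{|I|^2}\,|I\cap\Omega|\,D_{I\cap\Omega},$$
where $I$ runs over the intervals of $\mathbb Z$ with at least two sites. Cut $\Omega$ into blocks $B$ of lengths between $m$ and $2m$, and use $D_{I\cap\Omega}\ge\sum_BD_{I\cap B}$.

In the two end blocks, use $|I\cap\Omega|\ge|I\cap B|$. This leaves their original couplings. Do the same in the inner blocks for $|I|\le R$, which leaves the profile $v^<$.

In the inner blocks, apply (32) to $I\cap B$ when $|I|>R$. An interval $U\subset B$ of $\ell$ sites then receives the term $\ell^{-1}D_U$ with coefficient
$$\sum_{I\supset U,\ |I|>R}\frac{w_{|I|}}{|I|^2}\big(|I|-|I\setminus\Omega|\big)\ge T'-\max_{i\in B}t_i\equiv T-t_B.$$
By (26), $\mathcal M_L$ is at least the sum of the values of $\mathcal M$ for these independent blocks, with the coefficients set equal to $T-t_B$.

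Uniformly over the inner blocks, $t_B/T\le\ell/R+C(R/m)^{1-\kappa}\to0$. Moreover, $t_i$ is the sum of two monotone sequences, each $O(m^{\kappa-1})$ on the inner blocks. Hence
$$\sum_{B\ \rm inner}|B|\,t_B\le L\tau+Cm^\kappa+L\varepsilon=(1+o(1))\,L\tau.\tag{36}$$

*Step 3: the cost of the cuts.* Independent copies of an inner block $B$ are obtained from a long chain with profile $v^<+(T-t_B)x^\ell$ by removing variance near each cut. The amount removed per cut is $O(R^\kappa+T\ell)=O(R^\kappa)$, and it lies on bonds shorter than $R$.

This profile is at least $cr^{-2\sigma}$ for $r\le R/3$, as the terms $2r\le j\le3r$ show. The Proposition and (11) therefore give $\chi_e\le C\Lambda(R)$ for all bonds shorter than $R$.

Write each affected coupling as the sum of a retained part and an independent removed part. The argument of (28)–(29), applied to the removed parts, bounds the loss per cut by $CR^\kappa\Lambda(R)$. The block $B$ thus contributes at least
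$$|B|\,f\big(v^<+(T-t_B)x^\ell,0\big)-CR^\kappa\Lambda(R).$$
The total loss is $O(Lm^{-1}R^\kappa\Lambda(R))$, which is $o(L^\kappa)$ by (34).

By Theorem 1, each end block contributes at least $|B|F(0)-Cm^\kappa\Lambda(m)$. Summing over all blocks and using (35) and (36), we find
$$\mathcal M_L\ge LF(0)-(1+o(1))\,\chi L\tau/4.$$
With section VI C and Eq. (30), this proves Theorem 2. ∎

## VII. The Dyson hierarchical spin-glass

In the Dyson model of [6], the size is a power of two. The scale is $\Delta_{ij}=2^{-n\sigma}$ when the smallest dyadic block containing $i$ and $j$ has $2^{n+1}$ sites. The sums $\sum_j\Delta_{ij}^\mu$ are bounded, so (9) holds.

Sections IV A–C do not use the geometry. In section IV D, we cut a dyadic block of $n$ sites into dyadic blocks of size in $(n^\alpha/2,n^\alpha]$. We join each site to the common block through its dyadic ancestors. This proves (14), with $j-i$ replaced by the size of the common block.

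Two halves of size $L$ are joined by $L^2$ bonds of scale $L^{-\sigma}$, so that $\sum_e\Delta_e^\mu=L^\kappa$. The arguments of sections V B–D give (25) unchanged. Along powers of two, $\mathcal M_L/L$ is increasing and bounded, so $e_0$ exists and (24) holds. This completes the proof of Theorem 1. ∎

All the sites of this model are equivalent. The exponent $\kappa$ is therefore not specific to a geometry with free ends.

## VIII. Conclusion

In the region $\theta=2/\mu-\sigma>0$, we have examined three energies that the decimation picture describes by the single scale $L^\theta$.

- The gain on joining two blocks, and with it the correction to extensivity, has the exact exponent $\mu\theta$. For the Gaussian chain, the amplitude of the correction is given by Eq. (4).
- The domain-wall energy has exponent at most $\mu\theta/2=1-\mu\sigma/2$.
- The exact coupling between two distant spins does not grow. For $\mu<2$, Eq. (14) shows that it decays at most as a power of $\ln L$.

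The bound $1-\mu\sigma/2$ is below $1/2$ throughout this region. The Imry–Ma argument of [6] for the stability of the Lévy spin-glass in a magnetic field requires a stiffness exponent above $1/2$, so it does not apply. This does not exclude a transition in a field of another origin, such as the one proved for Gaussian couplings in [10].

Two questions remain open. We have not removed the logarithm in Eq. (3) for $\mu<2$. We also have no matching lower bound for the domain-wall energy. In particular, for $\mu=2$ our bound coincides with $1-\sigma$ and does not decide the numerical discrepancy reported in [4].
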